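\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\Prism}{{\mathbf{\Delta}}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\E}{\mathbb E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
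\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\FFG}{FFG}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Group schemes, Cartier modules, and $F$-gauges]{Finite flat group schemes, Cartier modules, and prismatic $F$-gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the prismatic $F$-gauge of an arbitrary finite locally free commutative group scheme of $p$-power order, over an arbitrary ring in which $p$ is nilpotent. When the fibers are connected, the $F$-gauge is the tensor product over the Cartier ring of the Cartier module of the group with one explicit $F$-gauge defined over $\Z_p$. In height one this reduces to the formula of Mondal and Olsson. We also identify derived $V$-complete Cartier modules with a full subcategory of $F$-gauges.
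\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivations}
Let $R$ be a ring in which $p$ is nilpotent, and let $\FFG(R)$ be the category of finite locally free commutative group schemes of $p$-power order over $R$. Extending work of Ansch\"utz--Le Bras \cite{ALB}, Mondal \cite{Mondal} and Gardner--Madapusi \cite{GM}, Madapusi and Mondal \cite{MM} classify the objects $G\in\FFG(R)$ by certain perfect $F$-gauges $\bM(G)\in D(R^\syn)$. The group is recovered from $\bM(G)$ by taking syntomic cohomology. The question addressed here is how to write down $\bM(G)$ starting from $G$. Three results bear on it.
\begin{enumerate}
\item If $R$ is smooth over a perfect field and $G$ has height $\le1$, Mondal and Olsson \cite[Theorem 1.4]{MO} build $\bM(G)$ from the Lie algebra of $G$ and its $p$-th power map. (Our $\bM(G)$ is their $\mc M(G^*)\{1\}$, where $G^*$ is the Cartier dual.)
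\item If $R$ is quasisyntomic, $\bM(G)$ can be extracted from the prismatic cohomology of a classifying stack \cite{Mondal}. For general $R$, the introduction of \cite{MM} notes that no explicit description is given there.
\item Kothari and Mundinger \cite{KM1,KM2} classify the groups with connected fibers by complexes of Cartier modules. In \cite{KM1} they ask how their classification of $n$-smooth groups compares with the prismatic one.
\end{enumerate}
We extend (1) to all $R$ and all $G$. The role of the Lie algebra is taken over by the Cartier module of (3).

\subsection*{Statement of the main result}
\begin{pg}\label{P:K}
Let $\pi:\Z_p^\N\to\Z_p^\Prism$ be the structure map of the filtered prismatization. On $\Z_p^\Prism$ let $H_1$ be the Hodge--Tate divisor and put $H_{n+1}=\varphi^{-1}(H_n)$. On $\Z_p^\N$ let $E_0$ be the divisor $t=0$, and put $E_n=\pi^{-1}(H_n)$ for $n\ge1$. Set
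$$
D_n=E_0+\dots+E_n,\qquad Z_n=H_1+\dots+H_n,\qquad \mc K_n=\mc O\{1\}(D_n)/\mc O\{1\}.
$$
The two open immersions $\Z_p^\Prism\to\Z_p^\N$ satisfy $j_\dR^{-1}(D_n)=Z_n$ and $j_\HT^{-1}(D_n)=Z_{n+1}$. Thus $j_\dR^*\mc K_0=0$ and $j_\dR^*\mc K_{n+1}=j_\HT^*\mc K_n$, and these identifications make
$$
\mc K:=\bigoplus_{n\ge0}\mc K_n
$$
an $F$-gauge over $\Z_p$. We use the same letters for the pullbacks to $R$.
\end{pg}

\begin{pg}\label{P:C}
Let $\E_R$ be the $p$-typical Cartier ring, that is, the ring of endomorphisms of the group scheme $W_R$ of Witt vectors. We will show that $\E_R$ acts on $\mc K$ on the right. The element $F$ acts by the inclusions $\mc K_n\subset\mc K_{n+1}$, the element $V$ by surjections $\mc K_{n+1}\to\mc K_n$, and a Witt vector by a function on each $D_n$. For $G\in\FFG(R)$ define the \emph{Cartier complex}
$$
C(G):=\tau^{\le1}\RHom(G^*,W)\in D(\E_R).
$$
For groups with connected fibers this is the complex used in \cite{KM2}; see \ref{R:KM}.
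\end{pg}

\begin{pg}\label{P:L}
The Cartier complex does not see \'etale groups, so a second ingredient is needed. Let $G_\dR$ be the functor $B\mapsto G(B_\red)$ on $R$-algebras. In \ref{P:Lexists} we construct from the infinitesimal homology of the powers of $G$ an $F$-gauge $\mc L(G)$, such that maps $\mc L(G)\to\mc M$ are the same as homomorphisms from $G_\dR$ to the functor $B\mapsto R\Gamma(B^\syn,\mc M)$. Over an algebraically closed field $k$ it is $G(k)\otimes^L_\Z\mc O$.

Cartier duality turns out to identify $H^1(B^\syn,\mc K\otimes^L_{\E_R}C(G))$ with the group of $G$-torsors on $B$ trivialized over the perfection of $B/p$. A point of $G(B_\red)$ gives such a trivialization of the trivial torsor. This leads in \ref{L:delta} to a map
$$
\partial:\mc L(G)\to\mc K\otimes^L_{\E_R}C(G)[1].
$$
The definitions of $\mc K$, $C(G)$, $\mc L(G)$ and $\partial$ do not involve $\bM(G)$.
\end{pg}

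\begin{thm}\label{T:main}
Let $R$ be a ring in which $p$ is nilpotent and let $G\in\FFG(R)$. There is a canonical isomorphism, compatible with base change,
$$
\bM(G)\simeq\fib\Big(\mc L(G)\xrightarrow{\ \partial\ }\mc K\otimes^L_{\E_R}C(G)[1]\Big).
$$
We have $\mc L(G)=0$ if and only if $G$ has connected fibers, and in that case
$$
\bM(G)\simeq\mc K\otimes^L_{\E_R}C(G).
$$
\end{thm}

\begin{rem}
Suppose $G$ has connected fibers, and let $(A,I)$ be a prism with a map $R\to A/I$. Put $I_n=I\varphi(I)\cdots\varphi^{n-1}(I)$. The theorem says that the value of $\bM(G)$ on $(A,I)$ is the $(p,I)$-completed derived tensor product
$$
\Big(\bigoplus_{n\ge1}I_n^{-1}A\{1\}/A\{1\}\Big)\widehat\otimes_{\E_R}C(G).
$$
Since the theorem is compatible with base change, it also describes $\bM(G)$ over a $p$-adic formal scheme, regarded as the colimit of the affine open subschemes of its reductions modulo $p^n$.
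\end{rem}

\subsection{Comparison with Cartier theory}
In section \ref{S:gauges} we define a category $\Min(R)$ of \emph{minuscule} $F$-gauges. These are the $F$-gauges of Hodge--Tate weights $0$ and $1$, with no finiteness condition. The underlying crystal of such an object carries a map $\Psi:\mc M_\Prism\to\varphi^*\mc M_\Prism$, and we call $\mc M$ \emph{nilpotent} if the colimit along $\Psi$ vanishes.

\begin{thm}\label{T:cartier}
Let $R$ be a ring in which $p$ is nilpotent. The complex $\RHom_{R^\syn}(\mc K,\mc K)$ is concentrated in degree $0$, and its opposite ring is $\E_R$. The functors
$$
\Phi(C):=\mc K\otimes^L_{\E_R}C,\qquad \Cart(\mc M):=\RHom_{R^\syn}(\mc K,\mc M)
$$
are inverse equivalences between the derived $V$-complete objects of $D(\E_R)$ and the nilpotent objects of $\Min(R)$.
\end{thm}

By the main theorem of Cartier theory \cite[4.23]{Zink}, it follows that commutative formal Lie groups over $R$, of any dimension and height, embed fully faithfully into $F$-gauges.

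\subsection{The height $1$ formula}
The kernel of $V$ on $\mc K$ is an $F$-gauge $\mc A$, which can be twisted by a vector bundle $\mc E$ on $\Spec R$ to give an $F$-gauge $\mc A(\mc E)$. In height $1$ our formula takes the following form.

\begin{thm}\label{T:height1}
Let $R$ be an $\mathbf F_p$-algebra, and let $G\in\FFG(R)$ have height $\le1$, with Lie algebra $\mc E$ and $p$-th power map $\rho:F^*\mc E\to\mc E$. Then
$$
\bM(G)\simeq\cone\big(\mc A(F^*\mc E)\xrightarrow{\ f-\rho\ }\mc A(\mc E)\big)\simeq\mc M^\syn_{(\mc E,\rho)}\{1\},
$$
where $f$ is defined in \ref{P:f1} and $\mc M^\syn_{(\mc E,\rho)}$ is given by the formula of \cite[1.2--1.3]{MO}.
\end{thm}

We prove this directly, and use it as the first step of a d\'evissage.

\begin{rem}
The idea behind $\mc K$ comes from topology: it corepresents an analogue of $\mathrm{TR}$. Compare the corepresentability theorem of Blumberg--Mandell \cite{BM} and the relation between cyclotomic spectra and Cartier modules found by Antieau--Nikolaus \cite{AN}. Proposition \ref{P:witt} is a form of the theorem of Hesselholt--Madsen \cite{HM} on $\pi_0\mathrm{TR}$; prismatic versions are due to Molokov \cite{Molokov} and Andriopoulos \cite{Andr}, and related stacks are studied by Zhang \cite{Zhang}. Theorem \ref{T:cartier} is in the spirit of the absolute Ekedahl equivalence of \cite{JS}, which describes all $F$-gauges over $\Z_p$ as modules over a graded $E_1$-algebra. The definition of $\mc L(G)$ is suggested by Ogus's identification of infinitesimal cohomology with the unit-root part of crystalline cohomology \cite{Ogus}. None of the results mentioned in this remark is used in the proofs.
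\end{rem}

\subsection*{Prerequisites}
We use the stacks of \cite{Bhatt} in the derived form of \cite[\S6]{GM}, and the classification of \cite{MM}. The statements needed are listed in \ref{P:facts} and \ref{P:MM}. Categories of complexes are stable $\infty$-categories; pullbacks, quotients of complexes and zero loci are derived. For a complex $C$ with an endomorphism $V$ we write $C/V$ for the cone. We call $C$ \emph{derived $V$-complete} if $\lim(\cdots\xrightarrow{V}C\xrightarrow{V}C)=0$, or equivalently $C\simeq\lim C/V^n$.

\section{Observations about gauges}\label{S:gauges}

Unless stated otherwise, $p$ is nilpotent in $R$. In \ref{P:facts}, \ref{P:a}--\ref{P:min} and section \ref{S:fv} we also allow $R$ to be $p$-complete with bounded $p$-power torsion. In that case $\Spec R$ stands for $\Spf R$, and $D(R)$ is the $p$-complete derived category.

\begin{pg}\label{P:facts}
The following can be found in \cite[Chapters 5, 6]{Bhatt} and \cite[\S6]{GM}; for (c) and (d) see \cite[\S\S6.11--6.12]{GM}.

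(a) The stack $R^\Prism$ is the transmutation of $\Spec R$ with respect to the ring stack $W/I$, where $I\to W$ is the universal Cartier--Witt divisor. The stack $R^\N$ is its transmutation with respect to a ring stack $\Ga^\N$, which is a quotient of $W$ for the flat topology. The map $\pi:R^\N\to R^\Prism$ comes from a map $\Ga^\N\to W/I$ induced by $F:W\to W$. The open immersions $j_\dR,j_\HT:R^\Prism\to R^\N$ are pulled back from $\Z_p$, and satisfy $\pi j_\dR=\mathrm{id}$ and $\pi j_\HT=\varphi$. An $F$-gauge is an object $\mc M\in D(R^\N)$ with an isomorphism $j_\dR^*\mc M\simeq j_\HT^*\mc M$.

(b) The image of $j_\dR$ is the complement of $E_0$, and $j_\HT^{-1}(E_0)=H_1$. We have $\mc O\{1\}(E_0)=\pi^*\mc O_\Prism\{1\}$. Over $E_0$ the projection $W\to\Ga$ factors through $\Ga^\N$, which gives a map $q:E_0\to\Spec R$. The restriction of $\pi$ to $E_0$ is $x_\dR\circ q$, where $x_\dR:\Spec R\to R^\Prism$ is the de Rham point.

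(c) If $R$ is semiperfectoid, then $R^\Prism=\Spf\Prism_R$, and $R^\N$ is the Rees stack of the Nygaard filtration. This filtration has $\Fil^i=\Prism_R$ for $i\le0$ and $\gr^0=R$, and these identifications induce $\pi$, $q$ and $x_\dR$. Objects of $D(R^\N)$ are thus $(p,I)$-complete filtered modules, with global sections $\Fil^0$. Twisting by $\mc O(E_0)$ replaces $\Fil^i$ by $\Fil^{i-1}$.

(d) Let $R\to R_\infty$ be obtained by freely adjoining compatible $p$-power roots of $p$ and of a set of generators of $R$. The terms of its \v Cech nerve are semiperfectoid, and $R_\infty^\Prism\to R^\Prism$ and $R_\infty^\N\to R^\N$ are flat covers.
\end{pg}

\begin{pg}\label{P:MM}
An $F$-gauge $\mc M$ over $R$ defines two presheaves of complexes on $R$-algebras:
$$
\bS(\mc M)(B)=R\Gamma(B^\syn,\mc M),\qquad \bD(\mc M)(B)=\RHom_{B^\syn}(\mc M,\mc O\{1\}[1]).
$$
Composition gives a pairing $\bS(\mc M)\otimes\bD(\mc M)\to\bS(\mc O\{1\}[1])$, whose target is the $p$-completion of $R\Gamma_{\mathrm{fppf}}(-,\Gm)$ by \cite[7.5.6]{BL}. As in \cite{MM}, the weight of $\mc O\{1\}$ is $1$.

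By \cite[Theorems A and B, \S7.2]{MM}, the functor $\bM$ is an exact equivalence, compatible with base change, from $\FFG(R)$ to the category of perfect $F$-gauges of Tor-amplitude $[-1,0]$ and Hodge--Tate weights in $\{0,1\}$ whose cohomology is killed by a power of $p$. Moreover
$$
\bS(\bM(G))\simeq R\Gamma_{\mathrm{fppf}}(-,G),\qquad \bD(\bM(G))\simeq R\Gamma_{\mathrm{fppf}}(-,G^*),
$$
and the pairing above induces the Cartier pairing $G\times G^*\to\Gm$.
\end{pg}

\begin{pg}\label{P:a}
Let $\mc A_0=\mc O\{1\}(E_0)/\mc O\{1\}$, a line bundle on $E_0$. Define $a:D(R)\to D(R^\N)$ by $a(L)=\mc A_0\otimes_{\mc O_{E_0}}q^*L$. By duality for the divisor $E_0$, its right adjoint is
$$
\Lie(\mc M):=R\Gamma(E_0,\mc M\{-1\})[-1].
$$
\end{pg}

\begin{lem}\label{L:sod}
(i) The functors $a$ and $\pi^*$ are fully faithful, and $\Lie\circ\pi^*=0$.

(ii) If $\mc M$ has the form $a(L)$ or $\pi^*\mc F$, then restriction is an isomorphism
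$$
R\Gamma(R^\N,\mc M\{-1\})\simeq R\Gamma(R^\Prism,j_\dR^*\mc M\{-1\}).
$$
\end{lem}
\begin{proof}
By descent we may assume that $R$ is semiperfectoid. For a complete $\Prism_R$-module $N$, the filtered module $\pi^*N$ has $\Fil^i=N$ for $i\le0$. Hence $\pi^*$ is fully faithful, and (ii) holds for $\pi^*\mc F$ because $(\pi^*\mc F)\{-1\}=\pi^*(\mc F\{-1\})(E_0)$. The same formula gives $\Lie(\pi^*\mc F)=0$, as $\gr^{-1}\pi^*N=0$.

The graded module $q^*L$ is $L$ in degree $0$ and vanishes in negative degrees. So $a(L)\{-1\}=q^*L(E_0)$ has no global sections, and both sides of (ii) vanish for $a(L)$. The derived restriction of $a(L)\{-1\}$ to $E_0$ is an extension of $q^*L(E_0)$ by $q^*L[1]$. Therefore the unit $L\to\Lie(a(L))$ is an isomorphism.
\end{proof}

\begin{pg}\label{P:min}
Call $\mc M\in D(R^\N)$ \emph{minuscule} if there is a fiber sequence
\begin{equation}\label{E:min}
a(L)\to\mc M\to\pi^*\mc F.
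\end{equation}
By \ref{L:sod} the sequence is then unique and functorial, with $L=\Lie(\mc M)$ and $\mc F=j_\dR^*\mc M$. It follows that minuscule objects are stable under shifts, colimits and base change in $R$, and that on them $\Lie$ commutes with these operations. It also follows that being minuscule can be checked on the cover \ref{P:facts}(d). By \ref{P:facts}(b), minuscule objects are stable under tensoring with pullbacks from $R^\Prism$.

Let $\Min(R)$ be the category of $F$-gauges which are minuscule on $R^\N$. It contains $\mc O\{1\}[1]$, for which $L=R$.
\end{pg}

\begin{lem}\label{L:perfect}
A perfect complex $\mc M$ on $R^\N$ is minuscule if and only if its Hodge--Tate weights lie in $\{0,1\}$. For $G\in\FFG(R)$, the complex $\Lie(\bM(G))$ is perfect of Tor-amplitude $[0,1]$.
\end{lem}
\begin{proof}
We may assume that $R$ is semiperfectoid. The weights of $\mc M$ are the integers $i$ for which $\gr_{\mathrm{Hdg}}\mc M:=\gr\mc M\otimes_{\gr\Prism_R}R$ is nonzero in degree $-i$. For $a(L)$ only the degrees $-1$ and $0$ occur, and for $\pi^*\mc F$ only the degree $0$. This gives one implication.

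Suppose that the weights lie in $\{0,1\}$. The grading of the perfect module $\gr\mc M$ is bounded below. By the graded Nakayama lemma, $\gr^i\mc M=0$ for $i<-1$ and $\gr^{-1}\mc M=\gr^{-1}_{\mathrm{Hdg}}\mc M$. Up to a twist by a line bundle this module is $\Lie(\mc M)[1]$. So $\Lie(\mc M)$ is perfect, and the last assertion follows.

The cone $\mc M'$ of $a(\Lie\mc M)\to\mc M$ is perfect with weights in $\{0,1\}$, and $\Lie(\mc M')=0$. Hence it has only the weight $0$, and $N:=\Fil^0\mc M'$ equals $j_\dR^*\mc M'$. The cone $\mc M''$ of $\pi^*N\to\mc M'$ is perfect, has only the weight $0$, and vanishes outside $E_0$. Its Hodge filtration is then a finite filtration of the zero complex with at most one nonzero graded piece, so $\gr_{\mathrm{Hdg}}\mc M''=0$. By Nakayama's lemma $\mc M''$ also vanishes on $E_0$. Thus $\mc M''=0$.
\end{proof}

\begin{pg}
For $\mc M\in\Min(R)$ put $\mc M_\Prism=j_\dR^*\mc M$. Applying $j_\HT^*$ to \eqref{E:min} gives
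$$
\Psi:\mc M_\Prism\simeq j_\HT^*\mc M\to\varphi^*\mc M_\Prism.
$$
We call $\mc M$ \emph{nilpotent} if $\colim_n\varphi^{n*}\mc M_\Prism=0$, the colimit being taken along $\Psi$. We call it \emph{unit-root} if $\Lie(\mc M)=0$; then $\mc M=\pi^*\mc M_\Prism$ and $\Psi$ is an isomorphism. Both classes are stable under shifts, colimits and base change. An object lying in both is zero.
\end{pg}

\begin{lem}\label{L:fibers}
Suppose $R$ is noetherian. A unit-root $F$-gauge $\mc U$ whose base change to every algebraically closed field over $R$ vanishes is zero.
\end{lem}
\begin{proof}
The complex $x_\dR^*\mc U_\Prism\in D(R)$ has vanishing derived fibers, so it is zero by \cite[2.12]{Neeman}. On $H_1$ we have $\varphi=\pi j_\HT=x_\dR\,q\,j_\HT$. Hence $\mc U_\Prism\simeq\varphi^*\mc U_\Prism$ vanishes on $H_1$. A local equation of $H_1$ is nilpotent on every affine scheme over $R^\Prism$, so $\mc U_\Prism=0$.
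\end{proof}

\section{The maps $f$ and $v$}\label{S:fv}

\begin{lem}\label{L:s}
Over $\Z_p$, the divisors $D_n$ and $Z_n$ are $\Z_p$-flat. There is a unique trivialization $s_n$ of $\mc O(-E_{n+1})|_{D_n}$ whose image in $\mc O_{D_n}$ is $p$.
\end{lem}
\begin{proof}
The cover $\Z_p[p^{1/p^\infty}]^\wedge$ gives a flat cover of $\Z_p^\N$ by the formal spectrum of the $(p,x)$-completion of
$$
\Z_p[x^{1/p^\infty}][u,t]/(ut-(x-p)).
$$
Here $E_0$ has equation $t$, and $E_i$ has equation $x^{p^i}-p$ for $i\ge1$. Modulo $p$ the elements $x$ and $t$ are nonzerodivisors. So $p$ and the equation of $D_n$ form a regular sequence, in either order, on this cover and on the terms of its \v Cech nerve. This proves the flatness of $D_n$, and hence of its open substack $Z_n$. Uniqueness of $s_n$ follows, and by descent it suffices to construct $s_n$ on the cover.

The product $\Pi=\prod_{i=0}^n(x^{p^i}-p)$ vanishes on $D_n$. We can write $x^e=\Pi+pg$ with $e=1+p+\dots+p^n<p^{n+1}$. Therefore, on $D_n$,
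$$
x^{p^{n+1}}-p=p\,(x^{p^{n+1}-e}g-1),
$$
and the second factor is a unit.
\end{proof}

\begin{pg}
Let $f:\mc K_n\to\mc K_{n+1}$ be the inclusion. Let $v$ be zero on $\mc K_0$, and on $\mc K_{n+1}$ let it be the surjection
$$
\mc K_{n+1}\to\mc O\{1\}(D_{n+1})|_{D_n}\xrightarrow{\ s_n\ }\mc O\{1\}(D_n)|_{D_n}=\mc K_n.
$$
The flatness of $Z_{n+1}$ gives $j_\dR^*s_{n+1}=j_\HT^*s_n$. So $f$ and $v$ are endomorphisms of the $F$-gauge $\mc K$, with $vf=p$. No higher coherences have to be specified, since over $\Z_p$ the summands are ordinary sheaves. We get a fiber sequence of $F$-gauges
\begin{equation}\label{E:AK}
\mc A\to\mc K\xrightarrow{\ v\ }\mc K,\qquad \mc A=\bigoplus_{n\ge0}\mc A_n,\quad \mc A_n=\mc O\{1\}(E_n)/\mc O\{1\}.
\end{equation}
Since $v^{n+1}$ kills $\mc K_n$, the colimit of $\mc K$ along $v$ is zero. Equivalently, $\mc K=\colim_m\fib(v^m)$. We now pull everything back to $R$.
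\end{pg}

\begin{lem}\label{L:Kmin}
The $F$-gauge $\mc K$ is minuscule and nilpotent. Its Lie complex is the ($p$-completed) free $R$-module on the classes $e_n$ of the inclusions $\mc A_0\subset\mc K_n$, for $n\ge0$.
\end{lem}
\begin{proof}
The quotient $\mc K_n/\mc A_0$ is $\pi^*(\mc O_\Prism\{1\}(Z_n)/\mc O_\Prism\{1\})$, which gives a sequence \eqref{E:min} for $\mc K_n$ with $L=Re_n$. The map $\Psi$ sends $j_\dR^*\mc K_n=j_\HT^*\mc K_{n-1}$ to $\varphi^*j_\dR^*\mc K_{n-1}$, so each summand is killed by an iterate of $\Psi$.
\end{proof}

\begin{prop}\label{P:corep}
For $\mc M\in\Min(R)$, restriction to $\mc A_0$ is an isomorphism $\RHom_{R^\syn}(\mc A,\mc M)\simeq\Lie(\mc M)$. If $V$ denotes composition with $v$, then $\Cart(\mc M)=\RHom_{R^\syn}(\mc K,\mc M)$ is derived $V$-complete and
$$
\Cart(\mc M)/V\simeq\Lie(\mc M).
$$
\end{prop}
\begin{proof}
Put $X_n=\RHom_{R^\N}(\mc A_n,\mc M)$ and $Y_n=\RHom_{R^\Prism}(j_\dR^*\mc A_n,\mc M_\Prism)$. Then $\RHom_{R^\syn}(\mc A,\mc M)$ is the limit of the diagram
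$$
X_0\xrightarrow{j_\HT^*}Y_1\xleftarrow{j_\dR^*}X_1\xrightarrow{j_\HT^*}Y_2\xleftarrow{j_\dR^*}X_2\to\cdots.
$$
For $n\ge1$ we have $X_n=R\Gamma(R^\N,(\mc M\otimes\pi^*\mc O_{H_n})\{-1\})[-1]$, and similarly for $Y_n$. As $\mc M\otimes\pi^*\mc O_{H_n}$ is minuscule, the arrows pointing left are isomorphisms by \ref{L:sod}(ii). The limit is therefore $X_0=\Lie(\mc M)$. The remaining assertions follow from \eqref{E:AK} and the vanishing of the colimit of $\mc K$ along $v$.
\end{proof}

\section{The Cartier ring}

\begin{prop}\label{P:witt}
There is an isomorphism of presheaves $\bD(\mc K)\simeq W$ under which $f$ and $v$ induce $F$ and $V$. It identifies $\bD(\mc K)\to\bD(\mc A)$ with the projection $W\to\Ga$.
\end{prop}
\begin{proof}
For a $p$-complete ring $B$ with bounded $p$-power torsion put $T(B)=\RHom_{B^\syn}(\mc K,\mc O\{1\}[1])$. By \ref{P:corep} it is derived $V$-complete with $T(B)/V=B$. So $T(B)$ is an abelian group on which $V$ is injective, and it is $V$-adically complete and separated.

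We have $\RHom_{B^\N}(\mc K_n,\mc O\{1\}[1])=R\Gamma(D_n,\mc O)$, and likewise on $B^\Prism$. Hence $T(B)$ is the limit of the diagram of rings
\begin{equation}\label{E:T}
R\Gamma(D_0,\mc O)\xrightarrow{j_\HT^*}R\Gamma(Z_1,\mc O)\xleftarrow{j_\dR^*}R\Gamma(D_1,\mc O)\xrightarrow{j_\HT^*}R\Gamma(Z_2,\mc O)\leftarrow\cdots,
\end{equation}
where the divisors are taken over $B$. The map $F$ induced by $f$ is the ring endomorphism $(y_n)\mapsto(y_{n+1}|_{D_n})$, and $FV=p$. Define ring homomorphisms $g_n:T(B)\to B$ by $g_n(y)=(F^ny)_0$. Then $\ker g_0=VT(B)$ and $g_n(Vy)=pg_{n-1}(y)$. In particular the $g_n$ are jointly injective if $B$ is $p$-torsion free.

Let $B=\Z_p[z]^\wedge$. We claim that there is $\tau\in T(B)$ with $g_n(\tau)=z^{p^n}$ for all $n$. First work over the perfectoid ring $B'=\Z_p[p^{1/p^\infty},z^{1/p^\infty}]^\wedge$, where all terms of \eqref{E:T} are discrete. Choose a Teichm\"uller element $\tilde z\in\Prism_{B'}$ lifting $z\in\gr^0\Prism_{B'}=B'$. Since $\varphi(\tilde z)=\tilde z^p$, the functions $\pi^*(\tilde z^{p^n})|_{D_n}$ form an element $\tau\in T(B')$, and $g_n(\tau)=z^{p^n}$.

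To descend $\tau$, let $y\in T(B')$ be any element with all $g_n(y)\in B$. Subtracting an element of $T(B)$ which lifts $g_0(y)$, we obtain an element $Vy'$. All $g_n(y')$ lie in $B$, because $B'/B$ is $p$-torsion free. Repeating this and using $V$-adic completeness shows that $y\in T(B)$. This proves the claim.

For arbitrary $B$ and $b\in B$, let $\tau(b)$ be the image of $\tau$ under $z\mapsto b$. The map
$$
W(B)\to T(B),\qquad \sum V^m[b_m]\mapsto\sum V^m\tau(b_m),
$$
is a functorial bijection, and it carries the ghost components $w_n$ to the $g_n$. It is therefore a ring isomorphism commuting with $F$ and $V$ when $B$ is $p$-torsion free. The general case follows, since every $B$ is a quotient of such a ring.
\end{proof}

\begin{pg}\label{P:theta}
From now on $\RHom$ between presheaves on $R$-algebras is taken after fppf sheafification, unless we say otherwise. This does not change $\RHom(-,W)$ or $\RHom(-,\Ga)$, since these targets have no higher cohomology on affine schemes. For $\mc M\in\Min(R)$, the functor $\bD$ induces a map
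$$
\Theta:\Cart(\mc M)\to\RHom(\bD(\mc M),W),
$$
whose reduction modulo $V$ is a map
$$
\theta:\Lie(\mc M)\to\RHom(\bD(\mc M),\Ga).
$$
By \ref{P:corep}, $\theta$ is adjoint to the map which applies $\Lie$ to a morphism $\mc M\to\mc O\{1\}[1]$ over an $R$-algebra. In particular it is $R$-linear and compatible with base change.
\end{pg}

\begin{prop}\label{P:End}
The complex $\Cart(\mc K)$ is concentrated in degree $0$, and $\Theta$ induces a ring isomorphism $\End(\mc K)^{\mathrm{op}}\simeq\End(W_R)=\E_R$.
\end{prop}
\begin{proof}
By \ref{L:Kmin} and \ref{P:corep}, $\Cart(\mc K)$ is derived $V$-complete with $\Cart(\mc K)/V=\bigoplus_nRe_n$. So it is discrete, $V$-torsion free and $V$-adically complete. The map $\theta$ factors as
$$
\bigoplus_nRe_n\to\E_R/V\E_R\hookrightarrow\Hom(W_R,\Ga).
$$
The last module is the Lie algebra of the Cartier dual $\widehat W$ of $W$, and it is free on the ghost components $w_n$ \cite{Cartier}. The class of $f^n$ modulo $V$ is $e_n$, and $\bD(f^n)=F^n$ has image $w_n$. So $\theta(e_n)=w_n$, and both arrows are bijective. As $\E_R$ is $V$-torsion free and $V$-adically separated, the result follows.
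\end{proof}

\begin{pg}[Proof of Theorem \ref{T:cartier}]\label{P:proofB}
By \ref{P:End}, $\mc K$ is a right $\E_R$-module in $D(R^\syn)$. By construction, a Witt vector acts on $\mc K_n$ through its image in the term $R\Gamma(D_n,\mc O)$ of \eqref{E:T}. We get an adjoint pair
$$
\Phi:D(\E_R)\rightleftarrows D(R^\syn):\Cart.
$$
Since $D(\E_R)$ is generated by $\E_R$ under shifts and colimits, $\Phi$ takes values in nilpotent objects of $\Min(R)$, by \ref{L:Kmin}.

Modulo $V$, the unit $C\to\Cart(\Phi C)$ is a map $C/V\to\Lie(\Phi C)$. Both sides commute with shifts and colimits in $C$, and the map is an isomorphism for $C=\E_R$. So it is always an isomorphism. The target of the unit is derived $V$-complete, and hence the unit is an isomorphism whenever $C$ is derived $V$-complete.

For $\mc M\in\Min(R)$, the triangle identity now shows that the counit $\Phi\Cart(\mc M)\to\mc M$ is an isomorphism on $\Lie$. Thus there is a functorial fiber sequence
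\begin{equation}\label{E:decomp}
\Phi\Cart(\mc M)\to\mc M\to\mc U(\mc M)
\end{equation}
with $\mc U(\mc M)$ unit-root. If $\mc M$ is nilpotent, then $\mc U(\mc M)$ is also nilpotent, and so it is zero. \qed
\end{pg}

\begin{cor}\label{C:bc}
The sequence \eqref{E:decomp} commutes with base change.
\end{cor}
\begin{proof}
For $R\to R'$, the natural map $(\Phi\Cart(\mc M))_{R'}\to\Phi\Cart(\mc M_{R'})$ is a map of nilpotent objects which is an isomorphism on $\Lie$. Its cone is nilpotent and unit-root, hence zero.
\end{proof}

\section{The case of height $1$}

\begin{pg}
Define $q_n:E_n\to\Spec R$ by $q_0=q$ and $q_n=q_{n-1}j_\HT\pi$. On $H_n$ we have $q_nj_\dR=q_{n-1}j_\HT$. So for a vector bundle $\mc E$ on $\Spec R$ we get an $F$-gauge
$$
\mc A(\mc E):=\bigoplus_{n\ge0}\mc A_n\otimes_{\mc O_{E_n}}q_n^*\mc E.
$$
It is a summand of a finite sum of copies of $\mc A$, so it is minuscule and nilpotent. By \ref{P:corep} we have $\bD(\mc A(\mc E))(B)=\Hom_R(\mc E,B)$, where $\lambda$ corresponds to the family $(q_n^*\lambda)_n$.
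\end{pg}

\begin{pg}\label{P:f1}
Now let $R$ be an $\mathbf F_p$-algebra. Recall that $\mathbf F_p^\N$ is the quotient of $\Spf\Z_p[u,t]/(ut-p)$ by $\Gm$. For $n\ge1$ the divisor $E_n$ is the locus $p=0$. It equals $E_0+E_0'$, where $E'_0$ is the locus $u=0$. We thus have maps $\mc A_0\to\mc A_1=\mc A_2=\cdots$, and $\mc A_1/\mc A_0$ is a line bundle on $E_0'$.

Over $E_0$, the maps $q$ and $q_1$ come from the maps of ring stacks $\Ga^\N\to\Ga$ induced by $w_0$ and by $w_0F=w_0^p$ respectively (compare \cite[\S2]{MO}). Hence $q_1|_{E_0}=F_R\circ q_0$. Composing with powers of $j_\HT\pi$ gives $q_{n+1}|_{E_n}=F_R\circ q_n$ for all $n$, compatibly with the gluing. The maps $\mc A_n\to\mc A_{n+1}$ therefore define a morphism of $F$-gauges
$$
f:\mc A(F^*\mc E)\to\mc A(\mc E),
$$
and $\bD(f)$ sends $\lambda$ to $F^*\lambda$.
\end{pg}

\begin{pg}[Proof of Theorem \ref{T:height1}]
Let $\mc P$ be the cone of $f-\mc A(\rho)$. On $R^\N$, filter the source by the summands of index $\le m$ and the target by those of index $\le m+1$. For $m\ge1$ the map on graded pieces is an isomorphism. Hence
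\begin{equation}\label{E:pushout}
\mc P|_{R^\N}\simeq\cone\Big(\mc A_0\otimes q^*F^*\mc E\xrightarrow{(f,-\rho)}(\mc A_1\otimes q_1^*\mc E)\oplus(\mc A_0\otimes q^*\mc E)\Big),
\end{equation}
and there is a fiber sequence
\begin{equation}\label{E:Pext}
\mc A_0\otimes q^*\mc E\to\mc P|_{R^\N}\to(\mc A_1/\mc A_0)\otimes q_1^*\mc E.
\end{equation}
The outer terms are vector bundles on $E_0$ and $E_0'$. So $\mc P$ is perfect of Tor-amplitude $[-1,0]$ and is killed by $p^2$. It is minuscule, so by \ref{L:perfect} and \ref{P:MM} it is $\bM(G')$ for some $G'\in\FFG(R)$. The dual of $G'$ is $H^0\bD(\mc P)$, that is,
$$
B\mapsto\{\lambda\in\Hom_R(\mc E,B):F^*\lambda=\lambda\circ\rho\}.
$$
This is the spectrum of the restricted enveloping algebra of $(\mc E,\rho)$, which is $G^*$ by \cite[VII$_A$, \S7]{SGA3}. Thus $\mc P\simeq\bM(G)$.

For the second isomorphism put $E_{00}=E_0\cap E_0'$. We have
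$$
\mc A_1\{-1\}\simeq\mc O_{E_1}\simeq\mc O_{E_0'}\times_{\mc O_{E_{00}}}\mc O_{E_0},
$$
and this identifies $\mc A_0\{-1\}$ with $\fib(\mc O_{E_0}\to\mc O_{E_{00}})$. The map $\rho$ induces a map
$$
\mc A_1\{-1\}\otimes q_1^*\mc E\to\fib\Big(q_1^*\mc E|_{E_0'}\oplus q^*\mc E\xrightarrow{\ \rho-\mathrm{res}\ }q^*\mc E|_{E_{00}}\Big).
$$
It is $\rho$ on the subobjects $\mc A_0\{-1\}\otimes q^*(-)$ and the identity on the quotients. So its target is the pushout \eqref{E:pushout}, twisted by $\{-1\}$. That target is the complex \cite[(1.2.1)]{MO}, because $E_0$, $E_0'$, $q$ and $q_1|_{E'_0}$ are the objects denoted there by $X_u^\N$, $X_t^\N$, $\pi_u$ and $\pi_t$. In both constructions the gluing comes from $q_1j_\dR=qj_\HT$. \qed
\end{pg}

\section{The case of connected fibers}

\begin{pg}\label{P:groth}
Let $G\in\FFG(R)$, and let $\ell_G$ be its co-Lie complex, which is perfect of Tor-amplitude $[-1,0]$. Grothendieck's formula \cite[\S14]{MaMe} states that
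$$
\tau^{\le1}\RHom(G^*,N\otimes_R\Ga)\simeq\RHom_R(\ell_G,N),
$$
functorially in the $R$-module $N$. In particular $\tau^{\le1}\RHom(G^*,\Ga)$ is perfect and commutes with base change. By \ref{P:MM}, the sheafification of $\bD(\bM(G))$ is $G^*$.
\end{pg}

\begin{prop}\label{P:compare}
The maps $\theta$ and $\Theta$ of \ref{P:theta} induce isomorphisms
$$
\Lie(\bM(G))\simeq\tau^{\le1}\RHom(G^*,\Ga),\qquad \Cart(\bM(G))\simeq C(G).
$$
\end{prop}
\begin{proof}
By \ref{L:perfect}, $\theta$ factors through $\tau^{\le1}$. The result is a map of perfect complexes which commutes with base change. To prove the first assertion we may therefore assume that $R=k$ is an algebraically closed field. The assertion is equivalent to $\cone(\theta)\in D^{\ge2}$, a condition which is stable under extensions in $G$. So it suffices to treat $\Z/p$, $\mu_p$ and $\alpha_p$. For $\Z/p$ we have $\bM(G)=\mc O/p$, and both sides vanish.

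In the other two cases, \ref{T:height1} gives $\bM(G)=\cone(f-c:\mc A\to\mc A)$ and $G^*=\ker(F-c:\Ga\to\Ga)$, with $c\in\{0,1\}$. We have $\Lie(\mc A_0)=k$ and
$$
\Lie(\mc A_1/\mc A_0)=R\Gamma(E_{00},\mc O)[-1]=k[-1],
$$
since $E_{00}=B\Gm$. By \eqref{E:Pext}, the source of $\theta$ has one-dimensional cohomology in degrees $0$ and $1$. By \ref{P:groth} so does the target. It remains to see that $\theta$ is nonzero in both degrees.

In degree $0$, the projection $\mc A\to\bM(G)$ is sent to the inclusion $G^*\subset\Ga$. In degree $1$, consider the extension $\fib(v^2)$ of $\mc A$ by $\mc A$. Its pushout to $\bM(G)$ is sent to the restriction to $G^*$ of the extension
$$
0\to\Ga\to W_2\to\Ga\to0.
$$
The Verschiebung of $G^*$ is zero, so every homomorphism $G^*\to W_2$ has vanishing first coordinate. Hence this restriction does not split, and the first assertion follows.

The source and target of $\Theta:\Cart(\bM(G))\to\RHom(G^*,W)$ are derived $V$-complete, and $\cone(\Theta)/V\in D^{\ge2}$. Hence $\cone(\Theta)\in D^{\ge2}$. The complexes $\Cart(\bM(G))/V^n$ lie in $D^{\le1}$, and the transition maps between them are surjective on $H^1$. So their limit $\Cart(\bM(G))$ lies in $D^{\le1}$. This proves the second assertion.
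\end{proof}

\begin{pg}\label{P:UG}
Write $\mc U(G)=\mc U(\bM(G))$. By \ref{P:compare}, the sequence \eqref{E:decomp} becomes
\begin{equation}\label{E:Gseq}
\mc K\otimes^L_{\E_R}C(G)\to\bM(G)\to\mc U(G).
\end{equation}
It is exact in $G$, and by \ref{C:bc} it commutes with base change.

Let $R=k$ be an algebraically closed field. By \ref{T:height1}, $\bM(\alpha_p)$ and $\bM(\mu_p)$ are nilpotent, so $\mc U$ vanishes on connected groups. If $G$ is \'etale, then $\bM(G)=G(k)\otimes^L_\Z\mc O$ is unit-root. Hence for every $G\in\FFG(k)$ we have
\begin{equation}\label{E:point}
\mc U(G)=G(k)\otimes^L_\Z\mc O.
\end{equation}
\end{pg}

\begin{thm}\label{T:connected}
The map $\mc K\otimes^L_{\E_R}C(G)\to\bM(G)$ is an isomorphism if and only if $G$ has connected fibers.
\end{thm}
\begin{proof}
Necessity follows from \eqref{E:point}. Conversely, suppose that the fibers are connected, that is, that the augmentation ideal of $G$ is nilpotent. Then $G$ descends to a group with the same property over a finitely generated subring of $R$. We may thus assume that $R$ is noetherian, and then $\mc U(G)=0$ by \eqref{E:point} and \ref{L:fibers}.
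\end{proof}

\begin{rem}\label{R:KM}
The complex attached to $G$ in \cite{KM2} is $\tau^{\le1}\RHom(\widehat W,G)$, computed in the fpqc topology. It agrees with $C(G)$, because both are $\tau^{\le1}\RHom(\widehat W\otimes^LG^*,\Gm)$. To see this one needs the vanishing of the sheaves $\mc Ext^1(G^*,\Gm)$ and $\mc Ext^1(\widehat W,\Gm)$. The first is classical. For the second, the formal completion of an extension of $\widehat W$ by $\Gm$ is an extension of $\widehat W$ by $\widehat{\mathbf G}_m$, and such extensions split by \cite[\S2]{KM2}. So $\Phi$ and $\Cart$ interchange the classification of \cite{KM2} and that of \cite{MM} on groups with connected fibers.
\end{rem}

\section{Proof of Theorem \ref{T:main}}

It remains to describe the term $\mc U(G)$ and the boundary map of \eqref{E:Gseq} in terms of $G$. For an $R$-algebra $B$ let $B_\pf$ be the colimit of $B/pB$ along Frobenius.

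\begin{lem}\label{L:pf}
Let $\mc M\in\Min(R)$ and let $B$ be an $R$-algebra.

(i) If $\mc M$ is nilpotent, then $\bS(\mc M)(B_\pf)=0$.

(ii) If $\mc M$ is unit-root, then $\bS(\mc M)(B)\simeq\bS(\mc M)(B_\pf)$.
\end{lem}
\begin{proof}
The complexes are derived $p$-complete, so both statements can be checked modulo $p$.

(i) We may assume that $R=B$ is perfect. Then $B^\N$ is the quotient of $\Spf W(B)[u,t]/(ut-p)$ by $\Gm$, and $R\Gamma(B^\syn,-)/p$ commutes with colimits. By \ref{T:cartier} and \eqref{E:AK} it suffices to treat $\mc M=\mc A$. The complex $R\Gamma(B^\syn,\mc A)$ is the fiber of
$$
j_\HT^*-j_\dR^*:\bigoplus_{n\ge0}R\Gamma(B^\N,\mc A_n)\to\bigoplus_{n\ge1}W(B)/p.
$$
The summand of index $0$ is $W(B)/p$, and $j_\HT^*$ acts on it by $\varphi$. The other summands are $pW(B)/p^2W(B)$, and $j_\HT^*$ acts on them by $\varphi/p$. So $j_\HT^*$ is bijective, while $j_\dR^*$ is zero.

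(ii) All terms of the \v Cech nerve of the cover \ref{P:facts}(d) of $B$ have the same perfection $B_\pf$. By descent we may therefore assume that $B$ is semiperfectoid. Put $A=\Prism_B$, choose a generator $d$ of its Hodge--Tate ideal, and let $N$ be the complete $A$-module $\mc M_\Prism$. For an animated $A/p$-algebra $A'$, the isomorphism $\Psi^{-1}$ and the Frobenius of $A'$ define an endomorphism $\phi$ of $N\otimes_AA'$. Put $h(A')=\fib(1-\phi)$. Since $\pi^*$ is fully faithful and $N$ is complete,
$$
\bS(\mc M)(B)/p=h(A/p)=\lim_mh(A/(p,d^m)).
$$
Because $\Psi$ is an isomorphism, the base change of $N$ to the perfection of $A'$ is the colimit of $N\otimes_AA'$ along $\phi$. Inverting $\phi$ does not change the fiber of $1-\phi$, so $h(A')$ depends only on the perfection of $A'$.

The maps from $A/(p,d^m)$ to a perfect ring $P$ are the points of $B^\Prism(P)$. As $(p)$ is the only Cartier--Witt divisor over $P$, these are the maps $B\to W(P)/p=P$. So the perfection of $A/(p,d^m)$ is $\Prism_{B_\pf}/p=B_\pf$ for every $m$, and the limit above is $\bS(\mc M)(B_\pf)/p$.
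\end{proof}

\begin{pg}\label{P:J}
Put $\mc C=\mc K\otimes^L_{\E_R}C(G)$. Define presheaves
$$
J(B)=\RHom(G_B^*,\Gm),\qquad \widehat J(B)=\fib(J(B)\to J(B_\pf)).
$$
Since $\mc Hom(G^*,\Gm)=G$ and $\mc Ext^1(G^*,\Gm)=0$, the natural map $R\Gamma_{\mathrm{fppf}}(B,G)\to J(B)$ has cone in $D^{\ge2}$. In particular we have a map of presheaves
$$
\beta:G_\dR(B)=G(B_\red)\to J(B_\pf)\to\widehat J(B)[1].
$$
On the other hand, by \ref{P:witt} we have $\bD(\mc C)=\RHom_{\E_R}(C(G),W)$, and evaluation defines a map $G^*\to\bD(\mc C)$. Combined with the pairing of \ref{P:MM}, it gives a map $\bS(\mc C)\to J$. (The $p$-completion of $\Gm$ is harmless here, as $G^*$ is killed by a power of $p$.) By \ref{L:pf}(i) this map lifts canonically to
$$
\epsilon:\bS(\mc C)\to\widehat J.
$$
\end{pg}

\begin{lem}\label{L:delta}
The cone of $\epsilon$ takes values in $D^{\ge2}$. Consequently $\beta$ lifts along $\epsilon[1]$, uniquely up to contractible choice, to a map of presheaves
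$$
\delta:G_\dR\to\bS(\mc C)[1].
$$
Moreover $\bS(\mc U(G))(B)\simeq R\Gamma_{\mathrm{fppf}}(B_\pf,G)$, and $\delta$ is the composite of the resulting map $\gamma:G_\dR\to\bS(\mc U(G))$ with the boundary map of \eqref{E:Gseq}.
\end{lem}
\begin{proof}
By \ref{L:pf} we have
$$
\bS(\mc U(G))(B)\simeq\bS(\mc U(G))(B_\pf)\simeq\bS(\bM(G))(B_\pf).
$$
So applying $\bS$ to \eqref{E:Gseq} yields a fiber sequence
$$
\bS(\mc C)(B)\to R\Gamma_{\mathrm{fppf}}(B,G)\to R\Gamma_{\mathrm{fppf}}(B_\pf,G).
$$
The isomorphism $\Theta$ was defined by composition of morphisms. Hence the evaluation map $G^*\to\bD(\mc C)$ is the composite $G^*\to\bD(\bM(G))\to\bD(\mc C)$. By the compatibility of $\bM$ with Cartier duality, the fiber sequence above therefore maps to
$$
\widehat J(B)\to J(B)\to J(B_\pf),
$$
by $\epsilon$ on the first term and by the natural maps on the other two. Those two maps have cones in $D^{\ge2}$, so the same is true of $\epsilon$. As $G_\dR$ is in degree $0$, the space of maps from $G_\dR$ to $\cone(\epsilon)[1]$ is contractible, which gives the unique lift. The map of fiber sequences shows that the composite in the statement is such a lift.
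\end{proof}

\begin{prop}\label{P:Lexists}
There is an $F$-gauge $\mc L(G)$ with
$$
\RHom_{R^\syn}(\mc L(G),\mc M)\simeq\RHom(G_\dR,\bS(\mc M))
$$
functorially in $\mc M\in D(R^\syn)$, where the right side is computed in presheaves on $R$-algebras. It is unit-root, and its formation commutes with base change.
\end{prop}
\begin{proof}
The Breen--Deligne resolution \cite[4.5]{Scholze} of $G_\dR$ has as terms finite sums of presheaves $\Z[Y_\dR]$, where $Y$ is a power of $G$ and $Y_\dR(B)=Y(B_\red)$. The conclusions are stable under colimits. So it suffices to prove them with $\Z[Y_\dR]$ in place of $G_\dR$, for a finite flat local complete intersection $Y$ over $R$.

\emph{Step 1: passage to animated rings.} For an animated ring put $B_\red=(\pi_0B)_\red$, and extend $Y_\dR$ accordingly. Choose a closed immersion $Y\subset\mathbf A^r_R$. Let $P^k$ be the formal completion of $(\mathbf A^r_R)^{k+1}$ along the diagonal copy of $Y$. Then $P^\bullet$ is the \v Cech nerve of $P^0\to Y_\dR$, which is surjective on every ring. So $Y_\dR=\colim P^\bullet$.

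A formal completion along the zero locus of $h_1,\dots,h_c$ is the colimit of the derived zero loci of $h_1^m,\dots,h_c^m$ \cite[\S8.1.2]{SAG}. Our immersions are regular, so locally these derived loci can be taken classical, and they are cofinal with the usual infinitesimal neighborhoods. Hence $P^k$ is the colimit of those neighborhoods, and $Y_\dR$ is a colimit of classical affine schemes. Maps out of $Y_\dR$ are therefore the same on classical and on animated $R$-algebras.

Put $Y_\dR^\N=\colim B^\N$ and $Y_\dR^\Prism=\colim B^\Prism$, the colimits being over all animated $B$ with a point of $Y_\dR(B)$. We obtain
\begin{equation}\label{E:YdR}
\RHom(\Z[Y_\dR],\bS(\mc M))=\fib\Big(R\Gamma(Y_\dR^\N,\mc M)\xrightarrow{j_\HT^*-j_\dR^*}R\Gamma(Y_\dR^\Prism,j_\dR^*\mc M)\Big).
\end{equation}

\emph{Step 2: the fibers.} Fix a point $x:\Spec S\to R^\N$, with $S$ animated. The fiber of $Y_\dR^\N$ over $x$ is the functor $S'\mapsto Y(\Ga^\N(S')_\red)$ on $S$-algebras. The maps $W\to\Ga^\N\to W/I$ induce maps
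$$
S'_\red=(W(S')/p)_\red\to\Ga^\N(S')_\red\to(W/I)(S')_\red\to S'_\red,
$$
whose composite is the Frobenius. This composite is injective, and it is surjective locally for the flat topology. The first map is also locally surjective. So $\Ga^\N(-)_\red\to(-)_\red$ is an isomorphism after flat sheafification. The same argument applies to $(W/I)(-)_\red\to(-)_\red$.

Let $Y_x$ be the base change of $Y$ along $R\to(W/I)(S)\to S_\red$. Up to flat sheafification, the fiber of $Y_\dR^\N$ over $x$ and the fiber of $Y_\dR^\Prism$ over $\pi(x)$ are thus both equal to the functor $\mc Y_x:S'\mapsto Y_x(S'_\red)$.

\emph{Step 3: corepresentability.} As in Step 1, $\mc Y_x$ is the colimit of a simplicial object whose terms are formal completions of affine spaces over $S$ along closed subsets. Each subset is cut out by finitely many equations, among which we may include a monic polynomial in each variable. So each term is a colimit of derived schemes $\Spec Q$, with $Q$ perfect as an $S$-module.

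For such a $Q$, the functor $N\mapsto R\Gamma(\Spec Q,N)$ on $D(S)$ is corepresented by $Q^\vee$, compatibly with base change in $S$. Passing to colimits, $N\mapsto R\Gamma(\mc Y_x,N)$ is corepresented by an object of $D(S)$ whose formation commutes with base change. Quasi-coherent cohomology is unaffected by flat sheafification. So these objects define $\mc L^\N\in D(R^\N)$ and $\mc L^\Prism\in D(R^\Prism)$, which corepresent $R\Gamma(Y_\dR^\N,-)$ and $R\Gamma(Y_\dR^\Prism,-)$.

The pullback of $Y_\dR^\N$ along either $j_\dR$ or $j_\HT$ is $Y_\dR^\Prism$. Hence $j_\dR^*\mc L^\N\simeq\mc L^\Prism\simeq j_\HT^*\mc L^\N$, and the resulting $F$-gauge corepresents \eqref{E:YdR}. By Step 2 we have $\mc L^\N=\pi^*\mc L^\Prism$, so it is unit-root. It commutes with base change in $R$ because it is constructed fiber by fiber.
\end{proof}

\begin{pg}
We define $\partial:\mc L(G)\to\mc C[1]$ to be the map corresponding to $\delta$ under \ref{P:Lexists}. By \ref{L:delta} it factors as
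$$
\mc L(G)\xrightarrow{\ \tilde\gamma\ }\mc U(G)\to\mc C[1],
$$
where $\tilde\gamma$ corresponds to $\gamma$ and the second map is the boundary map of \eqref{E:Gseq}. We claim that $\tilde\gamma$ is an isomorphism.

Its formation commutes with base change, and $G$ descends to a finitely generated subring of $R$. So we may assume that $R$ is noetherian. The cone of $\tilde\gamma$ is unit-root, so by \ref{L:fibers} we may further assume that $R=k$ is an algebraically closed field. Then $G_\dR$ is the Zariski sheafification of the constant presheaf $G(k)$, and each $\bS(\mc M)$ is a Zariski sheaf. Hence $\mc L(G)=G(k)\otimes^L_\Z\mc O$. By \eqref{E:point} this is also $\mc U(G)$. The map $\tilde\gamma$ is determined by
$$
\gamma:G(k)\to R\Gamma(k^\syn,\mc U(G))=G(k),
$$
which is the identity. This proves the claim.

The sequence \eqref{E:Gseq} now gives $\bM(G)\simeq\fib(\partial)$, compatibly with base change. Since $\mc L(G)\simeq\mc U(G)$, the last assertion of Theorem \ref{T:main} is \ref{T:connected}. \qed
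\end{pg}

\end{document}
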